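\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathrsfs,bm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{constr}[thm]{Construction}
\newtheorem{warn}[thm]{Warning}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\cat}[1]{\textbf{\textup{#1}}}
\newcommand{\blank}{{\textup{--}}}
\newcommand{\id}{{\textup{id}}}
\newcommand{\Hom}{{\textup{Hom}}}
\DeclareMathOperator{\supp}{supp}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathscr D}
\newcommand{\M}{\mathcal M}
\newcommand{\tens}{{\textstyle\bigotimes}}
\let\phi=\varphi

\title[Parsummable and permutative categories]{A short proof that parsummable categories model permutative categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

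\begin{document}

\begin{abstract}
We give a short proof of Lenz's theorem that Schwede's functor from permutative
categories to parsummable categories is a homotopy equivalence with respect to the
underlying equivalences of categories. The homotopy inverse is defined by shifting and
adding, and the mapping cylinder in the original proof is replaced by restriction along an
endomorphism of the injection monoid.
\end{abstract}

\maketitle

\section*{Introduction}
Every symmetric monoidal category is equivalent to a \emph{permutative} one, whose tensor
product is strictly associative and unital. Strict commutativity cannot be achieved in the
same way. Schwede's \emph{parsummable categories} \cite{schwede} obtain it by making the
operation partial: each object occupies a finite subset of $\omega=\{1,2,\dots\}$, objects
can be moved by injections $\omega\to\omega$, and two objects can be added when they occupy
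disjoint sets. Schwede constructed a functor
$\Phi\colon\cat{PermCat}\to\cat{ParSumCat}$, and Lenz \cite{lenz} proved the following
result about it.

\begin{thm*}[see Theorem~\ref{thm:main}]
If the weak equivalences in $\cat{PermCat}$ and $\cat{ParSumCat}$ are taken to be the
underlying equivalences of categories, then $\Phi$ is a homotopy equivalence.
\end{thm*}

The purpose of this note is to give a shorter proof, based on two observations.

First, a parsummable category $\C$ yields a permutative category $\Psi(\C)$ without any
choices. Its objects are pairs $(m,X)$ with $X$ supported on $\{1,\dots,m\}$, and the
tensor product shifts the second factor past the first and then adds. The comparison
$\Psi\Phi\Rightarrow\id$ is the identity on hom sets.

Second, an object of $\Phi\Psi(\C)$ is a sequence of such pairs. We can identify $\omega$
with $\omega\times\omega$, move the $i$-th entry into the $i$-th row, and add up. The
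resulting functor to $\C$ is not equivariant for the given action. However, it \emph{is}
equivariant if we let injections act on $\C$ by moving entire rows. With this action $\C$ is
again a parsummable category $\C^\sharp$, and the inclusion of the first column defines an
equivariant equivalence $\C\to\C^\sharp$. This gives the required zig-zag
\[
\Phi\Psi(\C)\longrightarrow\C^\sharp\longleftarrow\C.
\]

Apart from the construction of $\Phi$, we only use two elementary facts about supports and
Mac Lane's coherence theorem. No result of \cite{lenz} enters the proof.

\subsection*{Related work}
Lenz's homotopy inverse $\Sigma$ has words as objects and equivalence classes of triples as
morphisms. He compares $\Sigma\Phi$ with the identity by choosing suitably monotone
representatives and proving coherence lemmas with the Barratt--Eccles operad. For the other
composite he passes to a subfunctor $\Theta\subset\Phi\Sigma$ and defines a sum-preserving
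but non-equivariant functor $\Theta(\C)\to\C$. He then develops a functorial mapping
cylinder to replace such functors by zig-zags \cite[Section~3]{lenz}. The idea of adding up
row by row is taken from there. Our contribution is that a change of action makes this
functor equivariant, and that with $\Psi$ in place of $\Sigma$ none of the auxiliary
constructions just listed is needed. The only other approach we know is the later comparison
of parsummable categories with operadic algebras in \cite{lenz-genuine}, which uses model
categories and yields an equivalence of localizations.

Both of our constructions have precedents. The functor $\Psi$ is a variant of the
Grothendieck construction over finite sets and injections, which Schlichtkrull and Solberg
\cite[Sections~4 and~7]{schlichtkrull-solberg} use to pass from strictly commutative
diagrams back to monoidal categories, up to weak homotopy equivalence. Our tensor product
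and the map $\Psi\Phi\Rightarrow\id$ are modelled on theirs. Turning a tame action into such
a diagram by taking the objects supported on $\{1,\dots,m\}$ is an idea of Sagave and
Schwede \cite{sagave-schwede}. Finally, $\C^\sharp$ is obtained from a reparameterization
of $\C$ in the sense of \cite{schwede}, by the set $\omega\times\omega$, by retaining only
the action on the first coordinate.

\subsection*{Outline}
Section~\ref{sec:background} fixes definitions and notation. In Section~\ref{sec:psi} we
construct $\Psi$ and treat the composite $\Psi\Phi$. Section~\ref{sec:main} treats
$\Phi\Psi$, and it also recovers the precise form of Lenz's theorem, in which the homotopy
inverse is $\Sigma$. In Section~\ref{sec:outlook} we show that the above zig-zag cannot be
shortened.

\section{Background}\label{sec:background}
An \emph{underlying equivalence} of permutative or parsummable categories is a morphism that
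is an equivalence of ordinary categories. A functor is \emph{homotopical} if it preserves
underlying equivalences. Two homotopical functors in opposite directions are \emph{mutually
inverse homotopy equivalences} if both composites are connected to the identities by
zig-zags of natural levelwise underlying equivalences.

\subsection{Parsummable categories}
Let $\M$ be the monoid of injections $\omega\to\omega$, and write $\bm m=\{1,\dots,m\}$ for
$m\ge0$. An \emph{$E\M$-category} is a category $\C$ with an $\M$-action
$(u,X)\mapsto u_*X$ on its objects and \emph{structure isomorphisms}
$u_\circ=u^X_\circ\colon X\to u_*X$ satisfying $(uv)^X_\circ=u^{v_*X}_\circ v^X_\circ$. A
functor is \emph{equivariant} if it commutes with the actions on objects and preserves the
structure isomorphisms. These data are equivalent to a strict action of the chaotic
category $E\M$, see \cite[Proposition~2.6]{schwede}.

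An object $X$ is \emph{supported on} a finite set $A\subset\omega$ if it is fixed by every
$u\in\M$ that is the identity on $A$. We call $\C$ \emph{tame} if each object $X$ is
supported on some finite set, and then $\supp X$ denotes the intersection of all such sets.
Equivariant functors do not enlarge supports.

\begin{lemma}[{\cite[Proposition~2.13]{schwede}}]\label{lemma:support}
Let $X$ be an object of a tame $E\M$-category and let $u\in\M$. Then
$\supp(u_*X)=u(\supp X)$, and both $u_*X$ and $u^X_\circ$ depend only on the restriction of
$u$ to $\supp X$.\qed
\end{lemma}

\begin{defi}
A \emph{parsummable category} is a small tame $E\M$-category $\C$ with an object $0$ of
empty support and a functor $+$ to $\C$, defined on the full subcategory of $\C\times\C$ of
pairs with disjoint supports. This functor is required to be equivariant and strictly
associative, commutative, and unital with unit $0$. The morphisms of $\cat{ParSumCat}$ are
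the equivariant functors preserving $0$ and $+$.
\end{defi}

Let $X\in\C$ and let $\alpha\colon A\to\omega$ be an injection with
$\supp X\subset A\subset\omega$. We choose $u\in\M$ agreeing with $\alpha$ on $\supp X$ and
put $\alpha_*X=u_*X$ and $\alpha_\circ=u_\circ\colon X\to\alpha_*X$. By
Lemma~\ref{lemma:support} this is independent of $u$. We call $\alpha_\circ$ the
\emph{relabelling} of $X$ along $\alpha$. Morphisms of parsummable categories preserve
relabellings, and the axioms give two rules.
\begin{enumerate}
\item[(R1)] We have $(\beta\alpha)_\circ=\beta_\circ\alpha_\circ$, and $\alpha_\circ=\id$ if
$\alpha$ is the identity on the support. Hence $\alpha_\circ^{-1}$ is the relabelling along
$\alpha^{-1}$.
\item[(R2)] If $\alpha$ is defined on the disjoint sets $\supp X$ and $\supp Y$, then the
relabelling of $X+Y$ along $\alpha$ is the sum of the relabellings of $X$ and of $Y$ along
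$\alpha$.
\end{enumerate}

\subsection{Permutative categories}
A \emph{permutative category} is a strict monoidal category $(\D,\otimes,\mathbf1)$ with a
natural transformation $\tau_{X,Y}\colon X\otimes Y\to Y\otimes X$ such that
\begin{equation}\label{eq:tau}
\begin{gathered}
\tau_{\mathbf1,X}=\id=\tau_{X,\mathbf1},\qquad \tau_{Y,X}\tau_{X,Y}=\id,\\
\tau_{X\otimes Y,Z}=(\tau_{X,Z}\otimes\id)(\id\otimes\tau_{Y,Z}).
\end{gathered}
\end{equation}
We write $\cat{PermCat}$ for the category of small permutative categories and strict
symmetric monoidal functors.

Each total order on the index set of a finite family of objects determines a tensor product
of the family. Any two orders are related by a sequence of exchanges of neighbours, and each
exchange gives a map $\id\otimes\tau\otimes\id$. By Mac Lane's coherence theorem
\cite[Theorem~4.2]{maclane}, the composite of these maps depends only on the two orders. It
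is called the \emph{coherence isomorphism}. By \eqref{eq:tau}, it does not change if factors
equal to $\mathbf1$ are deleted, and the coherence isomorphism that exchanges two blocks is
$\tau$ of their tensor products.

\subsection{From permutative categories to parsummable categories}
We recall the functor $\Phi$ from \cite[Construction~11.1]{schwede}.

\begin{constr}\label{constr:phi}
Let $\D$ be a small permutative category. The objects of $\Phi(\D)$ are the sequences
$X=(X_i)_{i\in\omega}$ in $\D$ for which $\supp X=\{i:X_i\ne\mathbf1\}$ is finite. For a
total order $\prec$ on $\supp X$, let $\tens^\prec X$ be the tensor product of the
corresponding entries in this order; we omit $\prec$ for the usual order. Let
$c_\prec\colon\tens X\to\tens^\prec X$ be the coherence isomorphism. Then
\[
\Hom_{\Phi(\D)}(X,X')=\Hom_\D(\tens X,\tens X').
\]

The sequence $u_*X$ has $X_i$ in position $u(i)$ and $\mathbf1$ in all positions outside the
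image of $u$. The structure isomorphism is $u_\circ=c_\prec$, where $i\prec k$ if and only if
$u(i)<u(k)$. (This is often written as a permutation of a long initial segment of $X$.
Deleting the factors $\mathbf1$ gives the present form.)

The object $0$ is $(\mathbf1,\mathbf1,\dots)$, and the sum of disjointly supported sequences
is formed by merging their entries. For $f\colon X\to X'$ and $g\colon Y\to Y'$ one sets
\[
f+g=c_{\prec'}^{-1}(f\otimes g)\,c_\prec.
\]
Here $\prec$ lists first $\supp X$ and then $\supp Y$, each in increasing order, so that
$\tens^\prec(X+Y)=\tens X\otimes\tens Y$. The order $\prec'$ is defined in the same way from
$X'$ and $Y'$. Finally, $\Phi(F)$ applies $F$ to entries and to morphisms.
\end{constr}

The functor $\Phi(\D)\to\D$, $X\mapsto\tens X$, is fully faithful, surjective on objects, and
natural in $\D$. Hence $\Phi$ is homotopical.

\begin{warn}
A morphism of $\Phi(\D)$ consists of a morphism of $\D$ together with a specified source and
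target, and the same applies to $\Psi(\C)$ below. We therefore always check identities on
objects first.
\end{warn}

\section{From parsummable categories to permutative categories}\label{sec:psi}
Let $s^m\in\M$ be the shift $i\mapsto i+m$. Let $\chi_{m,n}$ be the permutation of
$\bm{m+n}$ that sends $i\le m$ to $i+n$ and $i>m$ to $i-m$.

\begin{constr}
Let $\C$ be a parsummable category. The objects of $\Psi(\C)$ are the pairs $(m,X)$ with
$m\ge0$, $X\in\C$, and $\supp X\subset\bm m$. A morphism $(m,X)\to(m',X')$ is a morphism
$X\to X'$ of $\C$. For $f\colon(m,X)\to(m',X')$ and $g\colon(n,Y)\to(n',Y')$ we define
\[
(m,X)\otimes(n,Y)=(m+n,\,X+s^m_*Y),\qquad
f\otimes g=f+s^{m'}_\circ\,g\,(s^m_\circ)^{-1}.
\]
The unit is $(0,0)$. The symmetry $\tau$ is the relabelling of $X+s^m_*Y$ along
$\chi_{m,n}$, whose target is $s^n_*X+Y=Y+s^n_*X$. For a morphism $F$ of parsummable
categories, $\Psi(F)$ sends $(m,X)$ to $(m,FX)$ and $f$ to $Ff$.
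\end{constr}

Given injections $\alpha\colon\bm m\to\omega$ and $\beta\colon\bm n\to\omega$ with disjoint
images, we write $(\alpha,\beta)\colon\bm{m+n}\to\omega$ for their concatenation. It sends
$i\le m$ to $\alpha(i)$ and $m+j$ to $\beta(j)$.

\begin{lemma}\label{lemma:concat}
The relabelling of $X+s^m_*Y$ along $(\alpha,\beta)$ is
$\alpha_\circ+\beta_\circ(s^m_\circ)^{-1}$, and its target is $\alpha_*X+\beta_*Y$. If
$\alpha'\colon\bm{m'}\to\omega$ and $\beta'\colon\bm{n'}\to\omega$ are also injections with
disjoint images, then
\begin{equation}\label{eq:key}
(\alpha',\beta')_\circ\,(f\otimes g)\,(\alpha,\beta)_\circ^{-1}
=\alpha'_\circ f\alpha_\circ^{-1}+\beta'_\circ\,g\,\beta_\circ^{-1}.
\end{equation}
\end{lemma}
\begin{proof}
The first statement follows from (R1) and (R2). We substitute it into the left-hand side of
\eqref{eq:key} and use the functoriality of $+$; the shifts then cancel.
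\end{proof}

In particular, the tensor product of the relabellings along permutations $\pi$ of $\bm m$
and $\rho$ of $\bm n$ is the relabelling along the block sum
$\pi\oplus\rho=(\pi,s^m\rho)$.

\begin{prop}\label{prop:psi}
This defines a homotopical functor $\Psi\colon\cat{ParSumCat}\to\cat{PermCat}$.
\end{prop}
\begin{proof}
The tensor product is functorial and unital because $+$ is, and because all relabellings of
$0$ are identities. Both bracketings of $(m,X)\otimes(n,Y)\otimes(k,Z)$ equal
$(m+n+k,\,X+s^m_*Y+s^{m+n}_*Z)$. By (R1) and (R2), both bracketings of $f\otimes g\otimes h$
equal
\[
f+s^{m'}_\circ g\,(s^m_\circ)^{-1}+s^{m'+n'}_\circ h\,(s^{m+n}_\circ)^{-1}.
\]
As $\chi_{m,n}=(s^n|_{\bm m},\id_{\bm n})$, formula \eqref{eq:key} gives
\[
\tau(f\otimes g)\tau^{-1}=s^{n'}_\circ f\,(s^n_\circ)^{-1}+g=g\otimes f,
\]
so $\tau$ is natural. All maps in \eqref{eq:tau} are relabellings, so these axioms follow
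from the identities of permutations
\begin{gather*}
\chi_{0,m}=\id=\chi_{m,0},\qquad\chi_{n,m}\chi_{m,n}=\id,\\
\chi_{m+n,k}=(\chi_{m,k}\oplus\id)(\id\oplus\chi_{n,k}).
\end{gather*}
The functor $\Psi(F)$ is strict symmetric monoidal since $F$ preserves $0$, sums, and
relabellings. Finally, the functor $\Psi(\C)\to\C$, $(m,X)\mapsto X$, is natural, fully
faithful, and surjective on objects by tameness. Hence $\Psi$ is homotopical.
\end{proof}

\begin{prop}\label{prop:T}
Let $T\colon\Psi\Phi(\D)\to\D$ send $(m,X)$ to $\tens X$ and be the identity on hom sets.
Then $T$ is a natural levelwise underlying equivalence $\Psi\Phi\Rightarrow\id$.
\end{prop}
\begin{proof}
By construction $T$ is fully faithful, surjective on objects, and natural in $\D$. It
preserves the unit, and it preserves tensor products of objects because
\[
X+s^m_*Y=(X_1,\dots,X_m,Y_1,\dots,Y_n,\mathbf1,\mathbf1,\dots).
\]
Shifts preserve the order of $\omega$, so $s^m_\circ$ and $s^{m'}_\circ$ are identities as
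morphisms of $\D$. The support of $X$ precedes that of $s^m_*Y$, and likewise for the
targets, so the coherence isomorphisms in the definition of the sum are identities as well.
Thus $T(f\otimes g)=Tf\otimes Tg$. Finally, $T(\tau)$ is the coherence isomorphism
exchanging the blocks $X_1,\dots,X_m$ and $Y_1,\dots,Y_n$, which is
$\tau_{\tens X,\tens Y}$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}
We now come to the main result. Lenz's functor $\Sigma$ is recalled in
Construction~\ref{constr:sigma}.

\begin{thm}\label{thm:main}
With respect to the underlying equivalences, $\Phi$ and $\Psi$ are mutually inverse homotopy
equivalences between $\cat{PermCat}$ and $\cat{ParSumCat}$. The same holds for $\Phi$ and
$\Sigma$.
\end{thm}

We fix a bijection $\omega\times\omega\to\omega$, $(i,j)\mapsto\langle i,j\rangle$. Let
$e_i=\langle i,\blank\rangle\in\M$, and call its image the \emph{$i$-th row}. An injection
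$u\in\M$ acts on the rows via
\[
u^\sharp\langle i,j\rangle=\langle u(i),j\rangle.
\]
Then $u\mapsto u^\sharp$ is a monoid homomorphism $\M\to\M$, and $u^\sharp e_i=e_{u(i)}$.

\subsection{Changing the action}
We begin by restricting along this homomorphism.

\begin{constr}
For a parsummable category $\C$, let $\C^\sharp$ be the $E\M$-category with the same
underlying category in which $u$ acts by $u^\sharp_*$, with structure isomorphisms
$u^\sharp_\circ$. Let $v=\langle\blank,1\rangle\in\M$, and define $J\colon\C\to\C^\sharp$ by
$JX=v_*X$ and $Jf=v_\circ fv_\circ^{-1}$.
\end{constr}

\begin{lemma}\label{lemma:sharp}
The sum of $\C$ restricts to a parsummable structure on $\C^\sharp$. This defines an
endofunctor $(\blank)^\sharp$ of $\cat{ParSumCat}$, and $J$ is a natural levelwise underlying
equivalence $\id\Rightarrow(\blank)^\sharp$.
\end{lemma}
\begin{proof}
Let $r(X)$ be the finite set of all $i$ such that the $i$-th row meets the support of $X$ in
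$\C$. We claim that $r(X)$ is the support of $X$ in $\C^\sharp$. If $u$ is the identity on
$r(X)$, then $u^\sharp$ is the identity on $\supp X$, so $X$ is supported on $r(X)$ in
$\C^\sharp$. Conversely, suppose that a finite set $A$ misses some $i\in r(X)$, and let $u$
transpose $i$ with a number outside $A\cup r(X)$. Then $u$ is the identity on $A$, but
$r(u^\sharp_*X)=u(r(X))\ne r(X)$. So $X$ is not supported on $A$ in $\C^\sharp$, which proves
the claim.

Thus $\C^\sharp$ is tame, and objects with disjoint supports in $\C^\sharp$ have disjoint
supports in $\C$. The sum therefore restricts, and all axioms are inherited. A morphism
$\C\to\C'$ is also a morphism $\C^\sharp\to\C'^\sharp$.

The relation $vu=u^\sharp v$ gives $J(u_*X)=u^\sharp_*JX$ and $J(u_\circ)=u^\sharp_\circ$, so
$J$ is equivariant. It preserves $0$, it preserves sums by (R2), and it is natural because
morphisms preserve relabellings. As an ordinary functor, $J$ is isomorphic to the identity
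via $v_\circ$.
\end{proof}

\subsection{\texorpdfstring{Comparing $\bm{\Phi\Psi}$ with the identity}{Comparing Phi Psi with the identity}}
An object of $\Phi\Psi(\C)$ is a sequence $Z$ of pairs $Z_i=(n_i,X_i)$, almost all equal to
$(0,0)$. We now move each $X_i$ into the $i$-th row.

\begin{constr}
For $Z$ as above we put
\[
S(Z)=\sum_{i\in\supp Z}(e_i)_*X_i.
\]
Let $\prec$ be a total order on $\supp Z$ and write $\tens^\prec Z=(N,X^\prec)$, where
$N=\sum_in_i$. Let $\lambda^\prec_Z\colon\bm N\to\omega$ be the concatenation of the
injections $e_i|_{\bm{n_i}}$ in the order $\prec$. In other words, $\lambda_Z^\prec$ lists the
numbers $\langle i,j\rangle$ with $1\le j\le n_i$ row by row. Repeated use of
Lemma~\ref{lemma:concat} shows that the relabelling of $X^\prec$ along $\lambda^\prec_Z$ has
target $S(Z)$, for every $\prec$. We write $\lambda_Z$ in the case of the usual order.

A morphism $f\colon Z\to Z'$ is a morphism in $\C$ between the second components of
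$\tens Z$ and $\tens Z'$. We can therefore define a functor
$S\colon\Phi\Psi(\C)\to\C^\sharp$ by
\[
S(f)=(\lambda_{Z'})_\circ\,f\,(\lambda_Z)_\circ^{-1}.
\]
\end{constr}

\begin{lemma}\label{lemma:lambda}
The coherence isomorphism $c_\prec\colon\tens Z\to\tens^\prec Z$ of $\Psi(\C)$ satisfies
$(\lambda^\prec_Z)_\circ\,c_\prec=(\lambda_Z)_\circ$.
\end{lemma}
\begin{proof}
This is trivial for the usual order. Suppose that $\prec'$ arises from $\prec$ by exchanging
neighbours $i\prec k$. Then $c_{\prec'}=(\id\otimes\tau\otimes\id)c_\prec$, and
$\id\otimes\tau\otimes\id$ is the relabelling along
$\pi=\id\oplus\chi_{n_i,n_k}\oplus\id$. Since $\lambda^{\prec'}_Z\pi=\lambda^\prec_Z$, the
claim for $\prec$ implies the claim for $\prec'$.
\end{proof}

\begin{prop}\label{prop:S}
The functors $S$ are morphisms of parsummable categories, and they form a natural levelwise
underlying equivalence $\Phi\Psi\Rightarrow(\blank)^\sharp$.
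\end{prop}
\begin{proof}
\emph{Equivariance.} We have $S(u_*Z)=\sum_i(e_{u(i)})_*X_i=u^\sharp_*S(Z)$. The structure
isomorphism of $Z$ is $u_\circ=c_\prec$, where $\prec$ is the order pulled back along $u$.
For this order $\lambda_{u_*Z}=u^\sharp\lambda_Z^\prec$, so Lemma~\ref{lemma:lambda} gives
\[
S(u_\circ)=u^\sharp_\circ\,(\lambda_Z^\prec)_\circ\,c_\prec\,(\lambda_Z)_\circ^{-1}
=u^\sharp_\circ.
\]

\emph{Sums.} By its definition, $S$ preserves $0$ and sums of objects. Let $f\colon Z\to Z'$
and $g\colon W\to W'$ be summable, and write $f+g=c_{\prec'}^{-1}(f\otimes g)c_\prec$ as in
Construction~\ref{constr:phi}. For these orders
$\lambda^\prec_{Z+W}=(\lambda_Z,\lambda_W)$ and
$\lambda^{\prec'}_{Z'+W'}=(\lambda_{Z'},\lambda_{W'})$. Lemma~\ref{lemma:lambda} and
\eqref{eq:key} now give
\[
S(f+g)=(\lambda_{Z'},\lambda_{W'})_\circ\,(f\otimes g)\,(\lambda_Z,\lambda_W)_\circ^{-1}
=S(f)+S(g).
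\]

\emph{Equivalence.} On hom sets $S$ is given by composing with isomorphisms, so it is fully
faithful. If $X\in\C$ is supported on $\bm n$, then $S$ sends the sequence
$((n,X),(0,0),(0,0),\dots)$ to $(e_1)_*X\cong X$.

\emph{Naturality.} For $F\colon\C\to\C'$, the functor $\Phi\Psi(F)$ replaces each $X_i$ by
$FX_i$ and does not change the numbers $n_i$. The injection $\lambda_Z$ depends only on these
numbers, and $F$ preserves sums and relabellings. Hence $S\circ\Phi\Psi(F)=F\circ S$.
\end{proof}

\subsection{\texorpdfstring{The functor $\bm\Sigma$}{The functor Sigma}}
At this point we have all we need for $\Phi$ and $\Psi$. This subsection only serves to
relate $\Psi$ to the functor of \cite[Section~2]{lenz}.

For a word $X=(X_1,\dots,X_m)$ of objects of $\C$, put $|X|=\sum_i(e_i)_*X_i$. We view an
injection $\phi\colon\bm m\times\omega\to\omega$ as the map
$\langle i,j\rangle\mapsto\phi(i,j)$ on the first $m$ rows. By (R1) and (R2) it gives a
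relabelling $\phi_\circ$ from $|X|$ to $\phi_*X:=\sum_i\phi(i,\blank)_*X_i$. For a second
such injection $\phi'$, the isomorphism
$\sum_i\phi'(i,\blank)_\circ\,\phi(i,\blank)_\circ^{-1}$, which Lenz denotes by
$[\phi',\phi]$, equals $\phi'_\circ\phi_\circ^{-1}$. His definition thus reads as follows.

\begin{constr}\label{constr:sigma}
The objects of $\Sigma(\C)$ are the finite words of objects of $\C$. A morphism from
$X=(X_1,\dots,X_m)$ to $Y=(Y_1,\dots,Y_n)$ is a class $[\psi,f,\phi]$ of triples consisting
of injections $\phi\colon\bm m\times\omega\to\omega$ and
$\psi\colon\bm n\times\omega\to\omega$ and a morphism $f\colon\phi_*X\to\psi_*Y$. Two
triples are identified when they have the same value of $\psi_\circ^{-1}f\phi_\circ$. The
tensor product of objects is concatenation of words, and
\begin{align*}
[\rho,g,\theta]\circ[\psi,f,\phi]&=[\rho,\;g\,\theta_\circ\psi_\circ^{-1}f,\;\phi],\\
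[\psi,f,\phi]\otimes[\psi',f',\phi']&=[\psi+\psi',\;f+f',\;\phi+\phi'],\\
\tau_{X,Y}&=[\zeta\circ(\chi_{n,m}\times\id),\;\id,\;\zeta].
\end{align*}
In the second line, the representatives are chosen so that $\phi,\phi'$ have disjoint
images, as do $\psi,\psi'$; the injection $\phi+\phi'$ uses $\phi$ on the first $m$ rows and
$\phi'$ on the following ones, and similarly for $\psi+\psi'$. In the third line, $\zeta$ is
any injection $\bm{(m+n)}\times\omega\to\omega$. The functor $\Sigma(F)$ applies $F$ to the
letters of a word and to the middle entry of a triple.
\end{constr}

\begin{prop}\label{prop:K}
This defines a functor $\Sigma\colon\cat{ParSumCat}\to\cat{PermCat}$, and
\[
K(X_1,\dots,X_m)=(m,|X|),\qquad K[\psi,f,\phi]=\psi_\circ^{-1}f\phi_\circ
\]
is a natural underlying equivalence $K\colon\Sigma(\C)\to\Psi(\C^\sharp)$.
\end{prop}
\begin{proof}
The object $|X|$ is supported on $\bm m$ in $\C^\sharp$. The assignment $K$ is injective on
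hom sets by definition, and it is surjective on them because we may take $\phi$ and $\psi$
to be the inclusions of the first $m$ and $n$ rows. It preserves the unit and tensor
products of objects, since $|X\otimes X'|=|X|+(s^m)^\sharp_*|X'|$.

We apply $K$ to the right-hand sides of the three formulas, for arbitrary admissible
representatives. The first gives
$(\rho_\circ^{-1}g\theta_\circ)(\psi_\circ^{-1}f\phi_\circ)$. By (R1) and (R2) we have
$(\phi+\phi')_\circ=\phi_\circ+\phi'_\circ((s^m)^\sharp_\circ)^{-1}$, and similarly for
$\psi+\psi'$. So the second gives
\[
\psi_\circ^{-1}f\phi_\circ
+(s^n)^\sharp_\circ\,\big((\psi'_\circ)^{-1}f'\phi'_\circ\big)\,((s^m)^\sharp_\circ)^{-1}.
\]
The third gives the relabelling along $\chi_{m,n}\times\id$. These are the composite, the
tensor product, and the symmetry in $\Psi(\C^\sharp)$.

As $K$ is bijective on hom sets, the formulas are therefore independent of all choices, and
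$\Sigma(\C)$ inherits the axioms for morphisms from $\Psi(\C^\sharp)$. Thus $\Sigma(\C)$ is
permutative and $K$ is strict symmetric monoidal and fully faithful. It is essentially
surjective because it sends the one-letter word $(X)$ to $(1,(e_1)_*X)$. Finally,
$K\circ\Sigma(F)=\Psi(F^\sharp)\circ K$ since $F$ preserves sums and relabellings. This also
shows that $\Sigma(F)$ is a well-defined strict symmetric monoidal functor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have seen that $\Phi$ and $\Psi$ are homotopical. Proposition~\ref{prop:T},
Proposition~\ref{prop:S}, and Lemma~\ref{lemma:sharp} provide natural levelwise underlying
equivalences
\[
\Psi\Phi\overset{T}{\Longrightarrow}\id
\qquad\text{and}\qquad
\Phi\Psi\overset{S}{\Longrightarrow}(\blank)^\sharp\overset{J}{\Longleftarrow}\id,
\]
which proves the first statement. By Proposition~\ref{prop:K} we also have natural levelwise
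underlying equivalences
\[
\Sigma\overset{K}{\Longrightarrow}\Psi\circ(\blank)^\sharp
\overset{\Psi J}{\Longleftarrow}\Psi.
\]
Hence $\Sigma$ is homotopical. Composing this zig-zag with $\Phi$ on either side connects
$\Sigma\Phi$ to $\Psi\Phi$ and $\Phi\Sigma$ to $\Phi\Psi$, which proves the second statement.
\end{proof}

\section{Outlook}\label{sec:outlook}
One might hope that a better homotopy inverse would replace the zig-zag
$\Phi\Psi\Rightarrow(\blank)^\sharp\Leftarrow\id$ by a single natural transformation. This
is impossible in either direction, even objectwise.

\begin{prop}
There are parsummable categories $\mathcal A$ and $\mathcal B$ such that, for every small
permutative category $\D$, no morphism $\mathcal A\to\Phi(\D)$ and no morphism
$\Phi(\D)\to\mathcal B$ is an underlying equivalence.
\end{prop}
\begin{proof}
Let $\mathcal A$ be the monoid $(\mathbb N,+)$, viewed as a discrete category with trivial
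action. All its objects have empty support, while $0$ is the only such object of $\Phi(\D)$.
So any morphism $\mathcal A\to\Phi(\D)$ is constant on objects, and hence not full.

Let $\mathcal B$ be the groupoid of finite subsets of $\omega$ of even cardinality and
bijections between them, with $u_*A=u(A)$, $u^A_\circ=u|_A$, and sum given by union. Then
$\supp A=A$. Every object of $\Phi(\D)$ is a sum of objects whose supports have at most one
element, and any morphism to $\mathcal B$ sends such objects to $\varnothing$. It therefore
sends every object to $\varnothing$, and is not essentially surjective.
\end{proof}

Finally, our argument is specific to the underlying equivalences. Lenz shows in
\cite[Section~4]{lenz} that $\Phi$ is not essentially surjective after inverting the
\emph{global} weak equivalences of parsummable categories. Consequently $S$ and $J$ cannot
both be global weak equivalences for every $\C$.

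\end{document}
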